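\documentclass[hidelinks]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\title{The lattice of spanning structures in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cH$ be any family of $k$-uniform hypergraphs on $n$ vertices which is closed under isomorphism. We determine when the members of $\cH$ contained in a random hypergraph of density $p\ge \log n/n$ generate the largest lattice that their degrees allow. Up to a factor in $p$ which depends only on $k$, the only obstacles are local: an edge which lies in no member, or an extra constraint on the degrees inside a bounded set of vertices. The members may be spanning, and nothing is assumed about their structure. For example, tight Hamilton cycles, Steiner triple systems and the copies of any bounded-degree spanning tree generate their lattices at the optimal density $C\log n/n$. The proof constructs no gadgets, and is based on exchanging the neighbourhoods of two vertices.
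\end{abstract}

\section{Introduction}

Fix $k\ge2$, let $V$ be a set of $n$ vertices, and let $E=\binom Vk$. We identify a $k$-graph $G\subseteq E$ with its indicator vector, and write $\ZZ^G$ for the set of vectors in $\ZZ^E$ supported on $G$. A family $\cH$ of $k$-graphs on $V$ is \emph{symmetric} if it is closed under permutations of $V$. Let $\Lambda(G)\subseteq\ZZ^G$ be the lattice generated by the members of $\cH$ contained in $G$, and let $\Lambda=\Lambda(E)$. For $x\in\ZZ^E$ and $f\subseteq V$, put
$$
 \deg_x(f)=\sum_{e\supseteq f}x(e),\qquad \partial x=(\deg_x(f))_{|f|<k}.
$$
Clearly, every $x\in\Lambda(G)$ satisfies $\partial x\in\partial\Lambda$. We call $G$ \emph{$\cH$-generated} if there is no other restriction, that is,
$$
 \Lambda(G)=\{x\in\ZZ^G\colon \partial x\in\partial\Lambda\}.
$$
If $\cH$ consists of the copies of one $k$-graph $H$, we say \emph{$H$-generated}. For complete $G$, describing $\Lambda(G)$ is a classical problem of design theory \cite{GJ,Wilson,WW}.

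We study this property in the binomial random $k$-graph $G_p$. The closest earlier results concern cycles in graphs, with coefficients in $\FF_2$. DeMarco, Hamm and Kahn \cite{DHK} and Baron and Kahn \cite{BK} proved that the cycles of a fixed odd length span the cycle space as soon as they cover the edges. Baron and Kahn also asked whether, for every graph $H$ of fixed size, the only obstacles sit at a single edge or a single vertex. For Hamilton cycles and odd $n$, Heinig \cite{Heinig} showed that $p\ge n^{-1/2+o(1)}$ is enough, and Christoph, Nenadov and Petrova \cite{CNP} reached the correct order $p\ge C\log n/n$. Hefetz and Krivelevich \cite{HK} then found the sharp threshold, and Zhang, Sun and Cheng \cite{ZSC} treated the random graph process. The method of \cite{CNP} builds a small gadget, a parity-switcher, which a Hamilton cycle can traverse in two ways. Such a gadget is specific to the structure at hand, and we know of no comparable result for any other spanning structure.

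We show that no gadget is needed. Our first result deals with all bounded-degree hypergraphs, over the integers. Let $m_k(H)$ be the maximum of $1$ and the ratios $(e(J)-1)/(v(J)-k)$ over subgraphs $J\subseteq H$ with at least two edges.

\begin{theorem}\label{thm:bounded}
For all $k$ and $\Delta$ there is a constant $C$ with the following property. If $H$ is a nonempty $k$-graph on $n$ vertices with maximum degree at most $\Delta$, and $p\ge Cn^{-1/m_k(H)}\log n$, then w.h.p.\ $G_p$ is $H$-generated.
\end{theorem}

For spanning trees and tight Hamilton cycles the bound reads $p\ge C\log n/n$. Only the constant can be improved, since for small $C$ some edges lie in no copy. For instance, the tight Hamilton cycles of $G_p$ generate every $x\in\ZZ^{G_p}$ whose vertex degrees are all equal and divisible by $k$ (see Section~\ref{sec:applications}).

Theorem~\ref{thm:bounded} follows from our main result, a local-to-global principle for arbitrary symmetric families. For $Q\subseteq V$, let $\partial_Qx$ be the part of $\partial x$ indexed by subsets of $Q$. For example, if $k=2$ and $Q=\{u,v\}$, then $\partial_Qx$ consists of the total weight of $x$ and the degrees of $u$ and $v$.

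\begin{theorem}\label{thm:main}
For all $k\ge2$ and $b\ge1$ there is a constant $C$ with the following property. Let $n$ be large, let $\cH$ be a symmetric family of $k$-graphs on $n$ vertices, and let $\log n/n\le p\le 1/(2C)$. Suppose that:
\begin{enumerate}[(H1)]
\item\label{H1} for each $e\in E$, with probability at least $1-1/n$ there is $S\in\cH$ with $e\in S\subseteq G_p+e$;
\item\label{H2} for each set $Q$ of $\binom k2+1$ vertices, with probability at least $1-1/n$ we have $\partial_Q\Lambda(G_p)=\partial_Q\Lambda$.
\end{enumerate}
Then, with probability at least $1-n^{-b}$, every $G\supseteq G_{Cp}$ is $\cH$-generated. Moreover, over every field $\FF$, the members of $\cH$ contained in such a $G$ span all vectors of $\FF^G$ which lie in the span of $\cH$.
\end{theorem}

The constant does not depend on $\cH$, and both conditions are also necessary (see Section~\ref{sec:concluding}). For Hamilton cycles and $\FF=\FF_2$, the theorem recovers the result of \cite{CNP} on random graphs from Hamilton-connectedness alone. More generally, for regular spanning graphs of any degree, and for designs, covering the edges is all that matters.

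\begin{corollary}\label{cor:regular}
If $\partial S$ is the same for all $S\in\cH$, then Theorem~\ref{thm:main} holds without \ref{H2}.
\end{corollary}
\begin{proof}
Now \ref{H2} only asks for one member of $\cH$. Take three independent copies of $G_p$ inside $G_{3p}$, choose an edge $e$ of the first, and apply \ref{H1} to $e$ and each of the other two. This shows that both conditions hold with $3p$ in place of $p$.
\end{proof}

The next two examples are again optimal up to the constant.

\begin{corollary}\label{cor:examples}
The following hold w.h.p.\ if $C$ is sufficiently large.
\begin{enumerate}[(i)]
\item If $k=3$, $n\equiv1,3\pmod 6$ and $p\ge C\log n/n$, then the Steiner triple systems in $G_p$ generate every $x\in\ZZ^{G_p}$ in which all pairs have the same degree.
\item If $k=2$, $r\ge3$ is fixed, $r\mid n$ and $n^{r-2}p^{\binom r2-1}\ge C\log n$, then the $K_r$-factors of $G_p$ generate every $x\in\ZZ^{G_p}$ whose vertex degrees are all equal and divisible by $r-1$.
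\end{enumerate}
\end{corollary}

Section~\ref{sec:strategy} describes the method, proves the Exchange Lemma (Lemma~\ref{lem:exchange}) and gives a first application of it. Section~\ref{sec:trades} contains the algebra we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:bounded} and Corollary~\ref{cor:examples} in Section~\ref{sec:applications}. We close with some open problems.

\paragraph{Notation.} We put $N=n^k$. The transposition of $t,z\in V$ is $\tau_{tz}$, and permutations act on $k$-graphs and on vectors in the natural way. For subspaces $Y$ and $K$ we write $\dim(Y\mid K)=\dim(Y+K)-\dim K$. This is subadditive in $Y$ and non-increasing in $K$. For $W\subseteq\FF^E$ we put $W[G]=W\cap\FF^G$. Throughout, $n$ is sufficiently large.

\section{Proof strategy}\label{sec:strategy}

Let $\cH$ and $p\ge\log n/n$ satisfy \ref{H1} and \ref{H2}. A property of $G$ holds \emph{typically} if for every $b$ there is $C$ such that $G_q$ has it with probability at least $1-n^{-b}$ whenever $Cp\le q\le1/2$. Here $C$ and the lower bound on $n$ may depend only on $k$ and $b$. In particular, they do not depend on any field or vertex set involved. As $G_q$ contains $\lfloor q/p\rfloor$ independent copies of $G_p$, the events in \ref{H1} and \ref{H2} typically hold for all $e$ and $Q$ at once.

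To show that a new property is typical, we always fix $b$, put $\eta=n^{-b}$, and take $q=C'p$ with $C'$ large. Then the properties already known to be typical fail with probability at most $\eta/2$ at densities between $q/2$ and $q$. We start from $G_0\sim G_q$. Since $b$ is arbitrary, it suffices to obtain failure probability $O(n^{k+3}\eta)$ at all densities above a constant multiple of $q$.

A \emph{star at $v$} is a random set of edges containing $v$, each taken independently with probability $q$. The union of independent stars, at most $M$ at each vertex, can be coupled to lie in $G_{kMq}$.

\begin{definition}[Exchange]\label{def:exchange}
Let $t\ne z$, let $\tau=\tau_{tz}$, and let $\xi,\xi'$ be stars at $t$, independent of each other and of $G_0$. Put
$$
 \Gamma=\Gamma(t,z,\xi,\xi')=\{e\in G_0\colon t,z\notin e\}\ \cup\ \xi\ \cup\ \{e\in\tau\xi'\colon t\notin e\}.
$$
\end{definition}

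The $k$-graph $\Gamma$ is distributed as $G_q$, and
\begin{equation}\label{eq:exchange}
 \Gamma\subseteq G_0\cup\xi\cup\tau\xi',\qquad \tau\Gamma\subseteq G_0\cup\xi'\cup\tau\xi .
\end{equation}
If $y\in\Lambda(\Gamma)$, then $\tau y\in\Lambda(\tau\Gamma)$, and $y-\tau y$ depends only on the edges at $t$ and $z$. Controlling such differences is a problem in one dimension less, which suggests an induction. However, a random $k$-graph does not contain both $\Gamma$ and $\tau\Gamma$, as $t$ and $z$ would have far too many common neighbours. One can still conclude that a new star supplies a constant fraction of the dimension of these differences, but repeating this until nothing is left would cost a factor $\log n$. We proceed as follows instead.

\begin{enumerate}[(S1)]
\item Work over a field, and add stars to $G_0$ until a random time. This time is chosen so that one more star reduces any expected codimension only by a fraction $O(\log n/n)$.
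\item Add enough extra vectors to the span to make the expected codimension as small as $n^{O(1)}\eta$.
\item Withdraw the extra vectors in small groups. By \eqref{eq:exchange}, each group is worth no more than a certain number of stars, $O(n)$ in total. So the expected codimension grows only by a factor $n^{O(1)}$.
\end{enumerate}

Following a dimension along a random process, one field at a time, is an idea of Hoffman, Kahle and Paquette \cite{HKP}. Taking differences along transpositions is standard for complete hypergraphs \cite{Wilson,WW}. The constant-fraction comparison mentioned above is akin to the correlation gap for submodular functions \cite{ADSY}.

We now define the random time. Let $U\subseteq V$ with $|U|\ge n/5$, let $c\in(0,1]$ and $M\ge60$ be constants, and let $\theta=c\log n/n$. Take $M$ copies of each vertex of $U$ and list them in a uniformly random order $z_1,z_2,\dots$. Let $\zeta_j$ be a star at $z_j$, chosen independently for each $j$. Finally, let $s$ be an independent random integer in $[0,Mn/20]$ with $\Pr[s=j]$ proportional to $e^{\theta j}$. We call this the \emph{sprinkling on $U$}. We will only use indices up to $s+3n$, which is at most half of the list.

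\begin{lemma}\label{lem:smooth}
If $M$ is large in terms of $k,b,c$, then every function $h$ with values in $[0,N]$ and every $1\le m\le n$ satisfy
$$
 \EE h(s)-\EE h(s+m)\le\theta m\,\EE h(s)+\eta .
$$
\end{lemma}
\begin{proof}
We have
$$
 \EE h(s+m)\ge e^{-\theta m}\sum_{j\ge m}\Pr[s=j]h(j)\ge(1-\theta m)\EE h(s)-N\Pr[s<m],
$$
and $\Pr[s<m]\le n\cdot n^{c(2-M/20)}$.
\end{proof}

We always take $M$ this large. For a set $O$ of vertices, a \emph{sample at $O$} is a tuple $\xi=(\xi^t)_{t\in O}$ of independent stars, with $\xi^t$ at $t$. We also write $\xi$ for their union.

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $W$ be a vector space of dimension at most $N$. Let $K$ be an increasing map from $k$-graphs to subspaces of $W$, which may be random but is independent of everything else. Let $|U|\ge n/5$, and let $O_1,\dots,O_\ell$, with $\ell\le n$, be sets of one or two vertices such that no vertex is in more than two of them. Suppose that each sample $\xi$ at $O_i$ determines a subspace $Y_i(\xi)\subseteq W$, and that:
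\begin{enumerate}[(E1)]
\item\label{E1} for independent samples $\xi_i$ at $O_i$, with probability at least $1-\eta$,
$$K(\xi_1\cup\dots\cup\xi_\ell)+\textstyle\sum_iY_i(\xi_i)=W;$$
\item\label{E2} for each $i$, each $z\in U\setminus O_i$ and independent samples $\xi_1,\xi_2$ at $O_i$, with probability at least $1-\eta$,
$$
 Y_i(\xi_1)\subseteq\sum_{t\in O_i}\Big(K(\xi_1^t\cup\tau_{tz}\xi_2^t)+K(\xi_2^t\cup\tau_{tz}\xi_1^t)\Big).
$$
\end{enumerate}
Then $K(G_{C_0q})=W$ with probability at least $1-n^{k+3}\eta$, where $C_0=C_0(k,b)$.
\end{lemma}
\begin{proof}
Use the sprinkling on $U$ with $c=1/16$, and let $r_0=\lceil 2(b+k)\rceil+1$, so that $(8\theta)^{r_0-1}N\le\eta$. For $0\le i\le\ell$, take $r_0$ samples at $O_j$ for each $j\le i$, and one sample at $O_j$ for each $j>i$. Apply $K$ to the union of all these samples and $\zeta_1,\dots,\zeta_s$, and for each $j>i$ add the subspace $Y_j$ of the sample at $O_j$. Let $h_i$ be the expected codimension of the result. By \ref{E1}, $h_0\le N\eta$.

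Fix $i\ge1$. Let $K_r$ be the subspace in the definition of $h_i$, except that we take only $r$ samples $\xi_1,\dots,\xi_r$ at $O_i$. Let $a_r$ be its expected codimension, so that $a_{r_0}=h_i$. The space $K_r+Y_i(\xi_1)$ contains a copy of the subspace which defines $h_{i-1}$. Hence
\begin{equation}\label{eq:ar}
 a_r\le h_{i-1}+\EE\dim(Y_i(\xi_1)\mid K_r).
\end{equation}

Let $r\ge2$ and $z=z_{s+1}$. Consider a term $K(\xi_1^t\cup\tau_{tz}\xi_2^t)$ of \ref{E2}, and let $K'\subseteq K_r$ be obtained by leaving out the sample $\xi_2$. Then $K'$ is distributed as $K_{r-1}$. Given $z$ and the data defining $K'$, the set $\tau_{tz}\xi_2^t$ is a star at $z$, so it can play the role of $\zeta_{s+1}$. Adding this star enlarges $K'$ to a space which contains our term. By Lemma~\ref{lem:smooth}, the expected dimension of the term modulo $K'$, and hence modulo $K_r$, is at most $\theta a_{r-1}+\eta$. The same holds for the other terms, leaving out $\xi_1$ where appropriate. There are at most four terms, so \ref{E2} gives
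$$
 \EE\big[\dim(Y_i(\xi_1)\mid K_r)\cdot\mathbf 1_{z\notin O_i}\big]\le4\theta a_{r-1}+5N\eta .
$$
Given the data defining $K_r$, we have $z\notin O_i$ with probability at least $1/2$. Thus \eqref{eq:ar} becomes
$$a_r\le h_{i-1}+8\theta a_{r-1}+10N\eta.$$
Iterating from $a_1\le N$ gives $h_i\le(h_{i-1}+11N\eta)/(1-8\theta)$. Since $(1-8\theta)^{-n}\le n$, we obtain $h_\ell\le n^{k+3}\eta$. The definition of $h_\ell$ involves no $Y_j$ and at most $M+2r_0$ stars at each vertex, so Markov's inequality finishes the proof.
\end{proof}

As a first application, we show that the values on the edges inside a large vertex set can be prescribed freely. We need this in the following generality.

\begin{definition}
Let $\FF$ be a field, let $|Q_0|\le2k$, and let $E_0\subseteq E$ be invariant under permutations of $V\setminus Q_0$. A \emph{system on $E_0$ rooted at $Q_0$} is an increasing map $\cL$ from $k$-graphs to subspaces $\cL(G)\subseteq\FF^{G\cap E_0}$ which commutes with these permutations. We say that $G$ \emph{saturates} $\cL$ if for each $e\in E_0\setminus G$ there is $y_e\in\cL(G+e)$ with $y_e(e)=1$.
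\end{definition}

Suppose that $G_0$ saturates $\cL$, with vectors $y_e$, and let $G\supseteq G_0$. Then
\begin{equation}\label{eq:complete}
 \big(\cL(G)+\langle y_e\colon e\in E_0\setminus G_0\rangle\big)\cap\FF^G=\cL(G).
\end{equation}
Indeed, $y_e\in\cL(G)$ if $e\in G$, while if $e\notin G$ then $y_e$ is the only generator which is nonzero at $e$.

\begin{lemma}\label{lem:inside}
Let $\cL$ be a typically saturated system on $E_0$ rooted at $Q_0$, and let $Q_0\subseteq X\subseteq V$ with $|X|\le3n/4$. Then typically every vector in $\FF^{G\cap E_0}$ agrees on $\binom Xk$ with a vector in $\cL(G)$.
\end{lemma}
\begin{proof}
For $0\le d\le k$ and $Q\supseteq Q_0$ with $|Q|\le4k-2d$, let
$$E(Q,d)=\{e\in E_0\colon e\subseteq X\cup Q,\ |e\setminus Q|\le d\}.$$
We show by induction on $d$ that typically $\cL(G)$ projects onto $\FF^{G\cap E(Q,d)}$. The lemma is the case $d=k$, $Q=Q_0$.

The $k$-graph $G_q\setminus\binom Qk$ is distributed as $G_q$ conditioned on an event of probability at least $2^{-(4k)^k}$. So typically $G\setminus\binom Qk$ saturates $\cL$, which proves the case $d=0$.

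Let $d\ge1$ and $W=\FF^{E(Q,d)}$. If $G_0$ saturates $\cL$, let $K(G)$ be the projection to $W$ of
$$\cL(G_0\cup G)+\langle y_e\colon e\in E(Q,d)\setminus G_0\rangle,$$
and otherwise let $K(G)=W$. By the argument for \eqref{eq:complete}, it suffices to show that Lemma~\ref{lem:exchange} applies. Let $U=V\setminus(X\cup Q)$, let the sets $O_i$ be the singletons of $X\setminus Q$, and let $Y_i(\xi)=\FF^{\xi\cap E(Q,d)}$.

For \ref{E1}, define $G^*\sim G_q$ as follows. An edge meeting $X\setminus Q$ is present if it lies in the star of its first vertex in $X\setminus Q$, and any other edge is present if it lies in $G_0$. With probability at least $1-\eta$, the $k$-graph $G^*\setminus\binom Qk$ saturates $\cL$. All its edges in $E(Q,d)$ belong to $\sum_iY_i(\xi_i)$. So the space in \ref{E1} contains every edge of $G_0\cap E(Q,d)$, and, by using the vectors $y_e$, all of $W$.

For \ref{E2}, let $O_i=\{t\}$, $\tau=\tau_{tz}$ and $\Gamma=\Gamma(t,z,\xi_1,\xi_2)$. By induction, with probability at least $1-\eta$, for every $e\in\xi_1\cap E(Q,d)$ there is $y\in\cL(\Gamma)$ which agrees with the unit vector $e$ on $E(Q+t+z,d-1)$. Let $e'\in E(Q,d)$, and note that $z\notin e'$. If $t\notin e'$, then $\tau e'=e'$. If $t\in e'$, then both $e'$ and $\tau e'$ lie in $E(Q+t+z,d-1)$, and $\tau e'\ne e$. Hence $y-\tau y$ projects to $e$, and \ref{E2} follows from \eqref{eq:exchange}.
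\end{proof}

\section{Properties of trades}\label{sec:trades}

In this section coefficients lie in $\ZZ$ or in a field. A \emph{$d$-trade} on a set $V'$ is a vector $u$ indexed by $\binom{V'}d$ with $\deg_u(g)=0$ whenever $|g|<d$. We write sets as square-free monomials, so vectors on disjoint sets of vertices can be multiplied. A \emph{pod} is a $d$-trade of the form $(t_1-z_1)\cdots(t_d-z_d)$, with $2d$ distinct vertices. The first lemma is classical \cite{GJ,GLL}, and we include the short proof.

\begin{lemma}\label{lem:pods}
Every $d$-trade $u$ on $V'$ is a linear combination of pods on $V'$.
\end{lemma}
\begin{proof}
We use induction on $|V'|$, the case $d=0$ being trivial. If $|V'|<2d$, then inclusion--exclusion gives $u(f)=\sum_{g\subseteq V'\setminus f}(-1)^{|g|}\deg_u(g)=0$. Otherwise pick $t\in V'$ and write $u=tu_1+u_0$, where $u_0$ and $u_1$ avoid $t$. Then $u_1$ is a $(d-1)$-trade on $V'-t$, so it is a combination of pods $P$. Each of them misses some $z_P\in V'-t$. Subtracting from $u$ the same combination of the pods $(t-z_P)P$ leaves a trade on $V'-t$.
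\end{proof}

\begin{lemma}\label{lem:apex}
Let $d\ge1$ and $A\subseteq V'$ with $|A|\ge2d$. A $d$-trade $u$ supported on sets which meet $A$ is a combination of pods, each having a factor $t-z$ with $t,z\in A$.
\end{lemma}
\begin{proof}
Let $g$ be a largest set of the form $f\setminus A$ with $f$ in the support of $u$, so $|g|<d$. The terms of $u$ containing $g$ form a vector $gu_1$, where $u_1$ is a $(d-|g|)$-trade on $A$. Expand $u_1$ into pods $P$ on $A$. For each $P$, choose distinct vertices $a_v\in A$, $v\in g$, outside $P$, and subtract the corresponding multiple of $P\prod_{v\in g}(v-a_v)$. This removes $gu_1$, and otherwise changes only sets with fewer than $|g|$ vertices outside $A$. Now repeat.
\end{proof}

For $Q\subseteq V$ and $d\ge0$, let
$$\pi_{Q,d}\,x=(\deg_x(f)\colon |f|<k,\ |f\setminus Q|\le d).$$
Thus $\pi_{Q,0}=\partial_Q$ and $\pi_{\varnothing,k-1}=\partial$.

\begin{lemma}\label{lem:differences}
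Let $1\le d<k$, let $A$ be a set of $d$ vertices outside $Q$, and let $x\in\Lambda$ satisfy $\pi_{Q\cup A,d-1}x=0$. Then $\pi_{Q,d}x=\pi_{Q,d}x'$ for some $x'\in\sum_{t,z\notin Q}(1-\tau_{tz})\Lambda$.
\end{lemma}
\begin{proof}
Let $V'=V\setminus Q$. For $R\subseteq Q$ with $|R|<k-d$, and $f\in\binom{V'}d$, put $x_R(f)=\deg_x(R\cup f)$. All other coordinates of $\pi_{Q,d}x$ vanish, and so does $x_R(f)$ if $f$ meets $A$. For $g\in\binom{V'}{d-1}$ we have
$$
 \sum_{v\notin R\cup g}\deg_x(R\cup g+v)=(k-|R\cup g|)\deg_x(R\cup g)=0,
$$
and the terms with $v\in Q$ vanish. So $\deg_{x_R}(g)=0$. By double counting the same holds for smaller $g$, so $x_R$ is a trade.

The integer $d$-trades on $V'$ form the kernel of a map to a free abelian group, and hence a direct summand. Let $\psi$ be a $\ZZ$-linear projection onto them. Write $A=\{a_1,\dots,a_d\}$, and for $f=\{v_1,\dots,v_d\}\subseteq V'\setminus A$ put $x^f=\prod_i(1-\tau_{v_ia_i})x$. Since $x_R$ vanishes on sets meeting $A$,
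$$(x^f)_R=x_R(f)\prod_i(v_i-a_i)\quad\text{for all }R.$$
The other coordinates of $\pi_{Q,d}x^f$ are zero, as each is fixed by one of the transpositions. Permutations of $V'$ take this pod to every other pod. So by Lemma~\ref{lem:pods}, some integer combination $y^f$ of images of $x^f$ under such permutations has $(y^f)_R=x_R(f)\psi(f)$ for all $R$. Then $x'=\sum_fy^f$ satisfies $x'_R=\psi(x_R)=x_R$, as required.
\end{proof}

To pass from fields to the integers we argue as in \cite{HKP}.

\begin{lemma}\label{lem:primes}
For each $G$, let $D(G)$ be a subgroup of $\ZZ^N/\Lambda'$, where $\Lambda'=\Lambda'(G)$ is generated by vectors with entries in $[-N,N]$. Suppose that typically $D(G')$ is a quotient of $D(G)$ for all $G'\supseteq G$, and that for each prime field $\FF$, typically $D(G)\otimes\FF=0$. Then typically $D(G)=0$.
\end{lemma}
\begin{proof}
Write $G$ as a union of two independent random $k$-graphs $G_1,G_2$ of equal density. Taking $\FF=\mathbb Q$, we may assume that $D(G_1)$ is finite. Its order then divides a nonzero minor of a generating matrix of $\Lambda'(G_1)$. So it is at most $N^{2N}$, and has at most $N^2$ prime divisors. By a union bound, we may assume that $D(G_2)\otimes\FF=0$ for all the corresponding fields. As $D(G)$ is a quotient of both groups, it is trivial.
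\end{proof}

\section{Generating the lattice}\label{sec:proof}

We first generate the degree vectors, and then the trades.

\subsection{Degrees}

\begin{lemma}\label{lem:degrees}
Typically $\partial\Lambda(G)=\partial\Lambda$.
\end{lemma}
\begin{proof}
Fix a prime field $\FF$. We show by induction on $d<k$ that if
$$|Q|+\sum_{j=1}^d\max\{j,2\}\le\binom k2+1,$$
then typically the image of $\Lambda(G)$ spans $W=(\pi_{Q,d}\Lambda)\otimes\FF$. The lemma follows from the case $Q=\varnothing$, $d=k-1$ and Lemma~\ref{lem:primes}, applied to $D(G)=\partial\Lambda/\partial\Lambda(G)$. The case $d=0$ is given by \ref{H2}.

For $d\ge1$ we apply Lemma~\ref{lem:exchange}, where $K(G)$ is the span of the image of $\Lambda(G_0\cup G)$ in $W$. For a permutation $\sigma$ of $U=V\setminus Q$, let $Y(\sigma)$ be the span of the image of $(1-\sigma)\Lambda$. Since $1-\sigma\sigma'=(1-\sigma)\sigma'+(1-\sigma')$, we have
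\begin{equation}\label{eq:product}
Y(\sigma\sigma')\subseteq Y(\sigma)+Y(\sigma').
\end{equation}
List $U$ as $v_1,\dots,v_{\ell+1}$, and put $O_i=\{v_i,v_{i+1}\}$ and $Y_i=Y(\tau_{v_iv_{i+1}})$, regardless of the sample.

For \ref{E1}, fix a $d$-set $A\subseteq U$. By induction, with probability at least $1-\eta$, the space $\Lambda\otimes\FF$ is spanned by $\Lambda(G_0)$ together with the vectors $x\in\Lambda$ such that $\pi_{Q\cup A,d-1}x=0$. By Lemma~\ref{lem:differences} and \eqref{eq:product}, the image of every such $x$ lies in $\sum_iY_i$.

For \ref{E2}, note that $Y_i\subseteq\sum_{t\in O_i}Y(\tau_{tz})$ by \eqref{eq:product}. Let $t\in O_i$, $\tau=\tau_{tz}$ and $\Gamma=\Gamma(t,z,\xi_1^t,\xi_2^t)$. The vector $\pi_{Q,d}(1-\tau)x$ is a linear function of $\pi_{Q+t+z,d-1}x$. So by induction, with probability at least $1-\eta/2$, the space $Y(\tau)$ is spanned by the image of $(1-\tau)\Lambda(\Gamma)\subseteq\Lambda(\Gamma)+\Lambda(\tau\Gamma)$. Now use \eqref{eq:exchange}.
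\end{proof}

Let $e\notin G$. By \ref{H1}, there is typically $S_e\in\cH$ with $e\in S_e\subseteq G+e$. By Lemma~\ref{lem:degrees}, we can subtract from it a vector of $\Lambda(G)$ with the same degrees. Thus typically
\begin{equation}\label{eq:sat}
\text{for every $e\notin G$ there is a $k$-trade $y\in\Lambda(G+e)$ with $y(e)=1$.}
\end{equation}

\subsection{Trades}

Fix a prime field $\FF$, and let $L(G)\subseteq\FF^G$ be spanned by the integer $k$-trades in $\Lambda(G)$. Given $Q\subseteq V$, the \emph{$i$-th layer} consists of the edges with exactly $i$ vertices in $Q$. Take the vectors of $L(G)$ which vanish on all layers above the $i$-th, and let $L_{Q,i}(G)$ be the space of their restrictions to the $i$-th layer. This is a system on the $i$-th layer, rooted at $Q$. It is contained in
$$
 T_{Q,i}=\bigoplus_{R\in\binom Qi}\{Ru\colon u\text{ is a $(k-i)$-trade on }V\setminus Q\}.
$$
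Indeed, if $y$ is such a vector, then every edge in its support which contains $R$ meets $Q$ exactly in $R$, and $\deg_y(R\cup g)=0$ for $|g|<k-i$.

\begin{lemma}\label{lem:trades}
Let $0\le i\le k$ and $|Q|\le2i$. Then typically $G$ saturates $L_{Q,i}$, and $L_{Q,i}(G)=T_{Q,i}[G]$.
\end{lemma}
\begin{proof}
We use downward induction on $i$. Let $e\notin G$ be in the $i$-th layer, and take $y\in L(G+e)$ from \eqref{eq:sat}. If the highest layer on which $y$ is nonzero is $i'>i$, then the restriction of $y$ to it lies in $T_{Q,i'}[G]$. By induction we can cancel it by an element of $L(G)$, without changing $y(e)$ or the higher layers. Repeating this proves saturation. If $i=k$, the second assertion is Lemma~\ref{lem:inside} with $X=Q$.

Now let $d=k-i\ge1$ and $W=T_{Q,i}$. If $G_0$ saturates $L_{Q,i}$, with vectors $y_e$, let $K(G)$ be the span of $L_{Q,i}(G_0\cup G)$ and all the $y_e$. Otherwise let $K(G)=W$. Use the sprinkling on $U=V\setminus Q$ with $c=4^{-k}/1000$. Since $p\ge\log n/n$ and $M$ does not depend on $q$, we may assume that
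\begin{equation}\label{eq:q}
 q\ge48k^2M^2\log n/n.
\end{equation}

Put $m=\lceil n/\log n\rceil$ and $\ell=\lceil\log n\rceil$. For $1\le g\le\ell$, the \emph{$g$-th block} consists of the indices $j$ with $s+(g-1)m<j\le s+gm$. Let $A_g$ be the set of vertices $z_j$ given by the first $2kM$ indices of the block, so $|A_g|\ge2k$. Let $B_g$ consist of the edges in the stars of the block, together with \emph{all} edges of $E$ which meet $A_g$. For $0\le g\le\ell$, put
$$
 K_g=K(\zeta_1\cup\dots\cup\zeta_{s+gm})+W[B_1\cup\dots\cup B_g],
$$
and let $h_g$ be the expected codimension of $K_g$ in $W$. By \eqref{eq:complete} and Markov's inequality, it suffices to show that $h_0\le n^{k+3}\eta$.

The pairs $(z_j,\zeta_j)$ are exchangeable. So adding $r\le n$ later stars to the argument of $K$ in the definition of $K_g$ has the same effect, in distribution, as replacing $s$ by $s+r$. By Lemma~\ref{lem:smooth},
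\begin{equation}\label{eq:gain}
 \text{adding $r$ later stars increases $\EE\dim K_g$ by at most $\theta rh_g+\eta$.}
\end{equation}

\begin{claim}\label{cl:end}
$h_\ell\le3N\eta$.
\end{claim}
\begin{proof}
Let $Z$ be the set of vertices occurring in the blocks. As $\ell m\ge n$, we have $|Z|<n/4$ with probability at most $2^n3^{-n}$. Condition on $s$ and the list $(z_j)$, with $|Z|\ge n/4$. To each edge meeting $Z$ assign an index $j$ from the blocks such that the edge contains $z_j$. Define $G^*\sim G_q$ by keeping such an edge if it lies in $\zeta_j$, and any other edge if it lies in $G_0$. With probability at least $1-2\eta$, the $k$-graph $G^*$ saturates $L_{Q,i}$ and satisfies the conclusion of Lemma~\ref{lem:inside} for $X=V\setminus Z$.

In this case, modulo $K_\ell$, any vector of $W$ can be reduced first to one supported on $G_0$, then to one supported on $G^*$, and finally to one supported on the edges of $G^*$ which meet $Z$. The last vector lies in $W[B_1\cup\dots\cup B_\ell]$. So $K_\ell=W$.
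\end{proof}

Fix $g\le\ell-2$, a set $R\in\binom Qi$, and two distinct positions within blocks $g+1$ and $g+2$. Let $t$ and $z$ be the vertices at these positions. For a family $F$ of $(d-1)$-subsets of $U-t-z$, let
$$
 \rho(F)=\dim\big(\{R(t-z)u\colon u\text{ is a $(d-1)$-trade supported on }F\}\ \big|\ K_g\big),
$$
with $\rho(F)=0$ if $t=z$.

\begin{claim}\label{cl:pair}
Suppose that, given $t$, $z$ and the data defining $K_g$, a random family $F$ contains each set with probability at most $\mu q$. Then $\EE\rho(F)\le(1+2\mu)(4\theta h_g+4N\eta)$.
\end{claim}
\begin{proof}
Only the event $t\ne z$ contributes. Let $\xi,\xi'$ be new independent stars at $t$, and put $\tau=\tau_{tz}$, $\Gamma=\Gamma(t,z,\xi,\xi')$ and $Q'=Q+t+z$. Let $F_0$ consist of the sets $f\subseteq V\setminus Q'$ with $R\cup f+t\in\xi$.

By induction, $L_{Q',i+1}(\Gamma)=T_{Q',i+1}[\Gamma]$ with probability at least $1-\eta$. In this case, for every trade $u$ supported on $F_0$ there is $y\in L(\Gamma)$ which agrees with $Rtu$ on all edges having at least $i+1$ vertices in $Q'$. In particular, $y$ vanishes above the $i$-th layer of $Q$, and on this layer $y-\tau y$ equals $R(t-z)u$. By \eqref{eq:exchange},
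$$R(t-z)u\in K(\xi\cup\tau\xi')+K(\xi'\cup\tau\xi).$$
Each of the two arguments of $K$ is distributed as the union of the stars at our two positions. So \eqref{eq:gain} gives
\begin{equation}\label{eq:F0}
 \EE\rho(F_0)\le4\theta h_g+3N\eta.
\end{equation}

We compare $F$ with $F_0$ by a standard leave-one-out count. Write $F_0=F_1\cup F_2$, where $F_1$ and $F_2$ are independent binomial random families of density $q'\ge q/2$. Call $F_1$ \emph{good} if for every $f\notin F_1$ some trade $u_f$ supported on $F_1+f$ has $u_f(f)=1$. Since $L_{Q',i+1}$ is typically saturated, $F_1$ is good with probability at least $1-\eta$.

Condition on a good $F_1$. For any family $F'$, the trades on $F_1\cup F'$ are spanned by those on $F_1$ and the $u_f$ with $f\in F'\setminus F_1$. Call $f$ \emph{new} if $\rho(F_0+f)>\rho(F_1\cup(F_2-f))$. This event is independent of whether $f\in F_2$, and $F_2$ has at most $\rho(F_0)$ new members. So the expected number of new sets is at most $\EE\rho(F_0)/q'$. Moreover, $\rho(F)$ is at most $\rho(F_0)$ plus the number of new members of $F$. Removing the conditioning, we get $\EE\rho(F)\le(1+2\mu)\EE\rho(F_0)+N\eta$, and the claim follows from \eqref{eq:F0}.
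\end{proof}

\begin{claim}\label{cl:blocks}
For $0\le g\le\ell-2$ we have $\EE\dim(W[B_{g+1}\cup B_{g+2}]\mid K_g)\le h_g/10+nN\eta$.
\end{claim}
\begin{proof}
Let $A=A_{g+1}\cup A_{g+2}$, let $z\in A$ be the first vertex of block $g+1$, and fix distinct $a_2,\dots,a_d\in A-z$. The space in question is spanned by its vectors of the form $Ru$, with $u$ a $d$-trade. Let $f$ be a set in the support of $u$ which avoids $A$. Then $R\cup f\in\zeta_j$ for some $j$ in the two blocks. Write $f=\{z_j,v_2,\dots,v_d\}$, and subtract from $u$ the trade
$$u(f)\,(z_j-z)(v_2-a_2)\cdots(v_d-a_d).$$
The product of the last $d-1$ factors is supported on the family $F_j$ of those $(d-1)$-sets $f'\subseteq U-z_j-z$ which meet $A$ or satisfy $R\cup f'+z_j\in\zeta_j$. Given $z_j$, $z$ and the data defining $K_g$, any other position of the two blocks holds a given vertex with probability at most $4/n$. So a given set lies in $F_j$ with probability at most $q+16k^2M/n\le2q$. Thus, for each $R$, the subtracted vectors are accounted for by at most $2m$ instances of Claim~\ref{cl:pair} with $\mu=2$.

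What remains of $u$ is supported on sets meeting $A$. By Lemma~\ref{lem:apex}, it is accounted for by at most $(4kM)^2$ instances of Claim~\ref{cl:pair} in which $F$ is complete and $\mu=1/q$. By \eqref{eq:q}, the factors $1+2\mu$ of all these instances add up to at most $10m+48k^2M^2/q\le11m$. There are at most $4^k$ sets $R$, so the expectation is at most $44\cdot4^km(\theta h_g+N\eta)$. As $\theta m\le2c$, the claim follows.
\end{proof}

Let $1\le g<\ell$. By subtracting a vector $RP$, where $P$ is a pod, we see that every edge of the $i$-th layer is congruent modulo $W$ to a combination of edges which meet $A_g$. Applying this to the edges of $B_{g+1}$ gives
$$
 W[B_1\cup\dots\cup B_{g+1}]=W[B_1\cup\dots\cup B_g]+W[B_g\cup B_{g+1}].
$$
So $K_{g+1}$ arises from $K_g\supseteq K_{g-1}$ by adding $m$ stars and the space $W[B_g\cup B_{g+1}]$. By \eqref{eq:gain} and Claim~\ref{cl:blocks}, with $\eps=2nN\eta$,
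$$
 h_g\le h_{g+1}+h_{g-1}/8+\eps .
$$
This also holds for $g=0$ if we put $h_{-1}=h_0$, because $W[B_1]\subseteq W[B_1\cup B_2]$. Induction on $g$, starting from $g=-1$, now gives $h_g\le2h_{g+1}+4\eps$. With Claim~\ref{cl:end} we conclude that $h_0\le2^\ell(h_\ell+4\eps)\le n^{k+3}\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T(G)$ be the lattice of integer $k$-trades supported on $G$, and let $D(G)=T(G)/(T(G)\cap\Lambda(G))$, a subgroup of $\ZZ^E/\Lambda(G)$. As $T(G)$ is a direct summand of $\ZZ^E$, the space $T(G)\otimes\FF$ embeds in $\FF^E$. So Lemma~\ref{lem:trades} with $i=0$ shows that typically $D(G)\otimes\FF=0$. If \eqref{eq:sat} holds, then $D(G)$ maps onto $D(G')$ for all $G'\supseteq G$. By Lemma~\ref{lem:primes}, typically $T(G)\subseteq\Lambda(G)$. Together with Lemma~\ref{lem:degrees}, this says that typically $G$ is $\cH$-generated.

Typically we also have members $S_e$ with $e\in S_e\subseteq G+e$ for all $e\notin G$. Then $x-\sum_{e\notin G}x(e)S_e\in\Lambda(G)$ whenever $\partial x\in\partial\Lambda$. Hence every $G'\supseteq G$ is $\cH$-generated. It also follows that $\Lambda$ is generated by $\Lambda(G)$ and the $S_e$, and the statement about fields follows as in \eqref{eq:complete}.
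\end{proof}

\section{Checking the local conditions}\label{sec:applications}

A random $k$-graph $S$ is \emph{$\kappa$-spread} if $\Pr[F\subseteq S]\le\kappa^{|F|}$ for all $F\subseteq E$. We use the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}, with the error bound of Bell \cite{Bell}.

\begin{theorem}[\cite{Bell,FKNP}]\label{thm:spread}
If $S$ is $\kappa$-spread and $p\ge48\kappa\log_2(N/\eps)$, then $G_p$ contains a possible value of $S$ with probability at least $1-\eps$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $\alpha=1/m_k(H)$, which is at most $1$ and bounded away from $0$. We verify \ref{H1} and \ref{H2} for $p=C'n^{-\alpha}\log n$. Choose $\gamma=\gamma(k,\Delta)>0$ such that balls of radius $\gamma\log n$ in $H$ have at most $\sqrt n$ vertices, and call two vertices \emph{far} if their distance exceeds $\gamma\log n$. A set of at most $k^2$ vertices of $H$ is \emph{scattered} if it splits into \emph{clusters} of size at most $k-1$, with vertices of different clusters far from each other.

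Let $I\subseteq V(H)$ be scattered or an edge. Fix an injection from $I$ to $V$, with image $I'$, and extend it uniformly at random to $V(H)$. Let $S$ be the image of $H$, with the edge $I'$ removed if $I$ is an edge. We claim that $S$ is $O(n^{-\alpha})$-spread.

Let $F$ be contained in some value of $S$. Suppose that it covers $w$ vertices outside $I'$ and has $w_0$ components which miss $I'$. Exploring each component from a vertex of $I'$, or from an arbitrary vertex if there is none, we find that
$$
 \Pr[F\subseteq S]\le n^{w_0}(k\Delta)^w(3/n)^w\le(3k\Delta)^{k|F|}\,n^{-(w-w_0)}.
$$
A component with $a$ edges has at least $k-1+\alpha a$ vertices. So it contributes at least $\alpha a$ to $w-w_0$ if it misses $I'$ or meets only one cluster. The same is true if $I$ is an edge and the component meets $I'$, by the definition of $m_k(H)$ applied to the component together with $I'$. A component which meets two clusters contributes at least $\alpha a-k^2$, but then $a\ge\gamma\log n$ and $n^{k^2}\le e^{k^2a/\gamma}$. This proves the claim.

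Theorem~\ref{thm:spread} now gives \ref{H1}. For \ref{H2}, note that $\partial_Q$ of a copy of $H$ depends only on the vertices $a=(a_v)_{v\in Q}$ of $H$ which are mapped to $Q$. Denote it by $\Phi(a)$. By Theorem~\ref{thm:spread} and a union bound, with probability at least $1-1/n$ every scattered $a$ is realised by a copy in $G_p$. It remains to show that the lattice $\Pi$ generated by these $\Phi(a)$ contains all the others.

Let $\Phi_0(a)$ be obtained from $\Phi(a)$ by setting the coordinates of size at least two to zero. Given any $a$, choose $a'$ whose entries are far from each other and from those of $a$. Let $a^v$ be $a'$ with $a'_v$ replaced by $a_v$. Then
$$\Phi_0(a)=\Phi(a')+\sum_{v\in Q}\big(\Phi(a^v)-\Phi(a')\big)\in\Pi.$$
For $2\le j<k$, let $g_j$ be the greatest common divisor of the degrees of $j$-sets in $H$. Let $\Pi'$ consist of the vectors which vanish on sets of size at most one and are divisible by $g_j$ on $j$-sets. It contains every $\Phi(a)-\Phi_0(a)$. Place a $j$-set $f\subseteq Q$ on any $j$-set $f'$ of $H$, and the other vertices of $Q$ far from $f'$ and from each other. The resulting vector $\Phi-\Phi_0$ lies in $\Pi\cap\Pi'$, is supported on subsets of $f$, and equals $\deg_H(f')$ at $f$. Eliminating coordinates in order of decreasing size gives $\Pi'\subseteq\Pi$, as required.
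\end{proof}

Let us also justify the description given in the introduction for tight Hamilton cycles. Suppose that all vertex degrees of $x$ are equal and divisible by $k$. After subtracting a multiple of a copy, they are zero. Suppose that the degrees of $x$ vanish on sets of size less than $j$, where $2\le j<k$. Then the degrees of $j$-sets form a $j$-trade, which is a combination of pods $\prod_i(t_i-z_i)$. For each pod, take a copy $S$ in which $\{t_1,\dots,t_j\}$ has degree one, and the $z_i$ are far from this set and from each other. Then $\prod_i(1-\tau_{t_iz_i})S$ has this pod as its vector of $j$-degrees, and its lower degrees vanish. Subtracting such vectors for $j=2,\dots,k-1$ in turn shows that $\partial x\in\partial\Lambda$.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
By Corollary~\ref{cor:regular}, we only need to check \ref{H1}.

(i) Jain and Pham \cite{JP} constructed an $O(1/n)$-spread random Steiner triple system $S$ (see also Keevash \cite{Keevash}). After a random relabelling, it contains a given triple $e$ with probability $1/(n-2)$. So, conditioned on this event, $S-e$ is still $O(1/n)$-spread, and Theorem~\ref{thm:spread} applies.

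(ii) Expose the edges in two rounds. By Janson's inequality, the first round completes $e$ to a copy of $K_r$ with probability at least $1-n^{-2}$. Johansson, Kahn and Vu \cite{JKV} showed that a random graph of density much larger than $n^{-2/r}(\log n)^{1/\binom r2}$ has a $K_r$-factor with probability $1-n^{-\omega(1)}$. As $p\ge n^{-2/(r+1)}$, this applies to the remaining vertices in the second round.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\begin{itemize}
\item The conditions of Theorem~\ref{thm:main} are necessary in the following sense. If $p\ge C\log n/n$ and its conclusion holds for $G_p$ with $b=2$, then \ref{H1} and \ref{H2} hold for $p$. To see this, apply Lemma~\ref{lem:degrees} to the family of single edges, whose local conditions were checked in the proof of Theorem~\ref{thm:bounded}. It shows that, for a given $e$, we have $\partial\ZZ^{G_p-e}=\partial\ZZ^E$ with probability at least $1-n^{-2}$. Then $e$ lies in the support of a trade on $G_p+e$, and hence in a member of $\cH$ contained in $G_p+e$. Also, every vector of $\partial\Lambda$ is attained on $\ZZ^{G_p}$, and hence on $\Lambda(G_p)$. So the theorem determines the order of the threshold when the failure probability is required to be polynomially small. If the local conditions are only known to hold with probability $1/2$, it applies after multiplying $p$ by $\lceil\log_2n\rceil$.

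\item The assumption $p\ge\log n/n$ is used only in \eqref{eq:q}. For $k\ge3$, perfect matchings and loose Hamilton cycles appear at much lower densities, and our method does not reach that range.

\begin{problem}
Is there an analogue of Theorem~\ref{thm:main} for all $p\ge\log n/n^{k-1}$?
\end{problem}

\item We have not optimised the constants, and for cycles over $\FF_2$ the results of \cite{BK,DHK,HK} are more precise than ours.

\begin{problem}
Let $H$ be a regular graph on $n$ vertices, of degree at least two. Suppose that w.h.p.\ every pair $e$ lies in a copy of $H$ in $G_p+e$, where $p=o(1)$. Is $G_{(1+\eps)p}$ w.h.p.\ $H$-generated, for every fixed $\eps>0$?
\end{problem}
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ADSY} S.~Agrawal, Y.~Ding, A.~Saberi and Y.~Ye. Price of correlations in stochastic optimization. \emph{Oper. Res.} 60, 2012.
\bibitem{BK} J.~D. Baron and J.~Kahn. On the cycle space of a random graph. \emph{Random Structures Algorithms} 54, 2019.
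\bibitem{Bell} T.~Bell. The Park--Pham theorem with optimal convergence rate. \emph{Electron. J. Combin.} 30, 2023.
\bibitem{CNP} M.~Christoph, R.~Nenadov and K.~Petrova. The Hamilton space of pseudorandom graphs. arXiv:2402.01447.
\bibitem{DHK} B.~DeMarco, A.~Hamm and J.~Kahn. On the triangle space of a random graph. \emph{J. Comb.} 4, 2013.
\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} 194, 2021.
\bibitem{GLL} R.~L. Graham, S.-Y.~R. Li and W.-C.~W. Li. On the structure of $t$-designs. \emph{SIAM J. Algebraic Discrete Methods} 1, 1980.
\bibitem{GJ} J.~E. Graver and W.~B. Jurkat. The module structure of integral designs. \emph{J. Combin. Theory Ser. A} 15, 1973.
\bibitem{HK} D.~Hefetz and M.~Krivelevich. The Hamilton cycle space of random graphs. Preprint, 2025.
\bibitem{Heinig} P.~Heinig. When Hamilton circuits generate the cycle space of a random graph. arXiv:1303.0026.
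\bibitem{HKP} C.~Hoffman, M.~Kahle and E.~Paquette. The threshold for integer homology in random $d$-complexes. \emph{Discrete Comput. Geom.} 57, 2017.
\bibitem{JP} V.~Jain and H.~T. Pham. Optimal thresholds for Latin squares, Steiner triple systems, and edge colorings. arXiv:2212.06109.
\bibitem{JKV} A.~Johansson, J.~Kahn and V.~Vu. Factors in random graphs. \emph{Random Structures Algorithms} 33, 2008.
\bibitem{Keevash} P.~Keevash. The optimal edge-colouring threshold. Preprint, 2022.
\bibitem{Wilson} R.~M. Wilson. Signed hypergraph designs and diagonal forms for some incidence matrices. \emph{Des. Codes Cryptogr.} 17, 1999.
\bibitem{WW} R.~M. Wilson and T.~W.~H. Wong. Diagonal forms of incidence matrices associated with $t$-uniform hypergraphs. \emph{European J. Combin.} 35, 2014.
\bibitem{ZSC} H.~Zhang, W.~Sun and P.~Cheng. The Hamilton cycle space in the Erd\H{o}s--R\'enyi random graph process. arXiv:2611.30619.
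\end{thebibliography}

\end{document}
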